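\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{titlepage}
\title{Spin glass and discontinuous ferromagnetism in a disordered Kondo lattice: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\begin{abstract}
\noindent
The Kondo lattice with generalized Mattis (Hopfield) couplings of strength $J$ and degree of frustration $a>0$ is studied without replicas, the static approximation or a decoupling of the Kondo term. Three results are proved for every temperature $T>0$, Kondo coupling $J_K$ and conduction band. The local susceptibility never exceeds $1/[J(1+\sqrt a)]$. The Mattis magnetization either vanishes or is at least an explicit positive number, so that ferromagnetism cannot set in continuously. There is no ferromagnetism if $a>(\pi/2-1)^2$. In an explicit range of $a$ and $J_K$, cooling is shown to produce a paramagnet, a spin glass and a ferromagnet, in this order. This range includes any given $J_K$ if the band is flat and wide enough. For large $J_K$, local singlets dominate and ferromagnetism disappears. At $J_K=0$ we obtain the coexistence of two maximizers that was recently conjectured for the free energy of the Hopfield model.
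\end{abstract}
\end{titlepage}

In disordered cerium alloys, Kondo screening acts on moments whose mutual interactions are frustrated. A much studied example is CeNi$_{1-x}$Cu$_x$. At intermediate compositions, bulk measurements find a spin glass-like (SG) state below a temperature $T_f$, and ferromagnetism (FE) only at a lower temperature \cite{exp}. Later experiments describe the passage from one to the other as a gradual percolation of clusters \cite{Marcano}.

Kondo lattices with Gaussian inter-site couplings give the opposite order of phases \cite{Theumann,MSTC}. Magalh\~aes, Zimmer and Krebs \cite{MZK} obtained the observed order with the couplings
\begin{equation}
J_{ij}=\frac JN\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu,\qquad \frac pN\to a\in(0,\infty),
\end{equation}
where the patterns $\xi^\mu$ consist of independent fair signs. They found a first order transition to Mattis states below the SG phase, no such states for large $a$, and a Kondo state for large $J_K$. Their calculation, like its sequels \cite{MZKC,vH}, uses the static approximation and a mean field treatment of the Kondo term. It also assumes replica symmetry, as in Ref.~\cite{AGS}.

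Much more is known at $J_K=0$, where one has the classical Hopfield model. Mattis order is established for small $a$ \cite{BG}. The free energy was recently reduced to that of Gaussian patterns in finitely many binary fields \cite{Ali,BD}, and Ali et al.\ \cite{Ali} gave a Parisi formula for it (see Ref.~\cite{CCM} for Gaussian patterns). They show that the optimal Mattis field vanishes for $T\ge J$, and that it does not vanish at low $T$ if $a<(\pi-2)^2/8\pi$. They leave the first order transition as an expectation, which is supported numerically \cite{AF}. For quantum spins in a transverse field, the Hopfield free energy is known up to an error $O(a^{1/3})$ \cite{ST}, and glass order is proved for Gaussian couplings \cite{LMRW}. None of these results includes conduction electrons.

The purpose of this work is to derive the main features of the phase diagram from the Hamiltonian itself. The central observation is that the weight of one Gaussian pattern can be multiplied by
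\[
\theta=1+\sqrt a
\]
without changing the free energy, whatever else the spins are coupled to. This bounds the response to a random field strictly below the value $1/J$ needed for a continuous onset of Mattis order. As far as we know, Theorem~\ref{t:free}(b), Theorem~\ref{t:jump} and Corollary~\ref{c:hop} are new even at $J_K=0$.

The model has a spin $\frac12$ on each of $N$ sites. With $\sigma_i=2S_i^z$,
\begin{gather}
H=H_0-V_\xi,\qquad H_0=H_c+\sum_iK_i-h\sum_ig_i\sigma_i,\\
H_c=\sum_{i,j,\alpha}t_{ij}c^\dagger_{i\alpha}c_{j\alpha},\qquad
K_i=J_K(S_i^+s_i^-+S_i^-s_i^+),\nonumber\\
V_\xi=\frac12\sum_{i,j}J_{ij}\sigma_i\sigma_j=\frac{JN}2\sum_\mu m_\mu^2,\qquad
m_\mu=\frac1N\sum_i\xi^\mu_i\sigma_i .\nonumber
\end{gather}
This is the model of Ref.~\cite{MZK} with one $f$ electron per site. The sign and scale of $J>0$ are chosen so that the classical model with $p=1$ orders at $T=J$, and $J_K\ge0$. The matrix $t$ includes the chemical potential. It is real, symmetric and arbitrary, except that $w=\sup_N\max_i\sum_j|t_{ij}|$ is finite. The $g_i$ are independent standard Gaussians, and the field $h\ge0$ serves to break the spin symmetry.

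We write $\beta=1/T$, $F[X]=-T\ln\Tr e^{-\beta X}$, $f[X]=\E F[X]/N$ and $f_N(h)=f[H]$, where $\E$ averages over all disorder. The order parameters and the local susceptibility are
\[
M=\max_\mu|m_\mu|,\qquad q_N(h)=\frac1N\sum_i\E\av{\sigma_i}^2,\qquad
\chi_N(h)=\frac1N\sum_i\E\frac{\partial\av{\sigma_i}}{\partial(hg_i)},
\]
and $q=\liminf_{h\downarrow0}\liminf_Nq_N(h)$. The symbol $\Prob$ denotes the joint law of the disorder and of the values of the $\sigma_i$ in the Gibbs state. Statements about $M$ refer to $h=0$, and $M\to0$ means convergence in probability as $N\to\infty$. We speak of a paramagnet if $q=0$ and $M\to0$, and of a spin glass if $q>0$ and $M\to0$. As in Ref.~\cite{MZK}, ferromagnetism means Mattis order: $M$ stays away from zero.

To describe the free energy, let $V_G$ be $V_\xi$ with standard Gaussians in place of the $\xi^\mu_i$, and let $\zeta_i^\mu$ be further independent signs. For $u\in[0,1]^k$ put
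\begin{equation}
\varphi_N(u)=\frac J2|u|^2+f\Big[H_0-V_G-J\sum_{\mu=1}^ku_\mu\sum_i\zeta_i^\mu\sigma_i\Big].
\end{equation}

\begin{theorem}\label{t:free}
For all $T>0$, $a>0$ and $J_K\ge0$:

(a) $\displaystyle\lim_{k\to\infty}\limsup_{N\to\infty}\Big|f_N(h)-\min_{u\in[0,1]^k}\varphi_N(u)\Big|=0$ for every $h\ge0$;

(b) $\displaystyle\limsup_{N\to\infty}\chi_N(h)\le\frac1{J\theta}$ for every $h>0$.
\end{theorem}

Part (a) is the quantum version of the reduction of Refs.~\cite{Ali,BD}. Next, let $b_\infty=\pi/(2\sqrt2)$. The ratio $-b^{-2}\ln\cos(\sqrt2b)$ increases from $1$ to $\infty$ on $(0,b_\infty)$. Hence there is a unique $b_*$ in this interval, and there are numbers $M_*$ and $T_1$, defined by
\begin{equation}
-\ln\cos(\sqrt2\,b_*)=\theta b_*^2,\qquad M_*=\frac{b_*T}J,\qquad T_1=J\,\frac{\tanh b_*}{b_*}.
\end{equation}
For small $a$, one has $b_*^2=3\sqrt a+O(a)$ and $T_1/J=1-\sqrt a+O(a)$.

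\begin{theorem}\label{t:jump}
For all $T>0$, $a>0$ and $J_K\ge0$:

(a) $\Prob(\varepsilon\le M\le M_*-\varepsilon)\to0$ for every $\varepsilon>0$;

(b) $M\to0$ if $T>T_1$, and also if $a>(\pi/2-1)^2\approx0.326$.
\end{theorem}

Thus the Mattis magnetization cannot grow continuously from zero at any positive temperature, whether one varies $T$, $J_K$ or $a$. To locate the phases we need a bound on the Kondo energy per site. It is $\eta(T)=\min\{J_K\tanh\beta J_K,\ \eta_c(T)\}$, where
\begin{equation}\label{eta}
\eta_c(T)=\limsup_N\frac1N\Tr\left[\sqrt{\frac{t^2}4+4J_K^2}-\frac{|t|}2
+2T\ln\frac{1+e^{-\beta|t|/2}}{1+e^{-\beta|t|}}\right]
\end{equation}
and $|t|=\sqrt{t^2}$. If the limiting density of states is $1/2D$ on $(-D,D)$, as in Ref.~\cite{MZK}, integration gives
\begin{equation}\label{flat}
\eta_c(T)\le\frac{2J_K^2}D\Big(1+2\operatorname{arsinh}\frac D{4J_K}\Big)+\frac{\pi^2T^2}{6D}.
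\end{equation}
Let $\Phi$ be defined by $\Phi(x\tanh x)=x^{-1}\tanh x$. It is convex and decreasing \cite{DLS}, so $\Phi(x)\ge1-x/3$. Finally, let $\Delta=\frac12-\frac1\pi-\sqrt{2a/\pi}$, which is positive exactly when $a<a_0=(\pi-2)^2/8\pi\approx0.052$.

\begin{theorem}\label{t:phases}
(a) There is an absolute constant $C_0$ such that the system is paramagnetic for $T\ge C_0(w+J\theta^2)$ and every $J_K$.

(b) At all temperatures, $q\ge\Phi(\beta\eta)-T/(J\theta)$. In particular, if $J_K<J\theta$, then $q>0$ for
\[
T<T_2=\frac{J_K}{\operatorname{artanh}(J_K/J\theta)}\qquad(T_2=J\theta\ \text{at}\ J_K=0).
\]

(c) If $T\ln2+\eta(T)<J\Delta$, then $\Prob(M>M_*)\to1$.

(d) Let $J_K>0$ and $R=(w+J\theta^2/2+T\ln8)/J_K$. At $h=0$, the mean fraction of sites in the local Kondo singlet is at least $1-R-o(1)$. Moreover $q\le4R$, and $M\to0$ if $4R<M_*^2$.
\end{theorem}

The system is therefore a spin glass throughout $T_1<T<T_2$, an interval that widens with $a$. At $J_K=0$ its upper end is the freezing temperature of Ref.~\cite{AGS}.

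\begin{corollary}\label{c:seq}
Let $0<a<a_0$. Suppose that $\limsup_{T\to0}\eta(T)<J\Delta$ and $\eta(J)<3J\sqrt a/\theta$. Then the system is paramagnetic at high $T$, a spin glass in an open interval around $T=J$, and ferromagnetic at low $T$. There is no ferromagnetism above $T_1<J$. The hypotheses hold for every band if $J_K/J<\min\{\Delta,(3\sqrt a/\theta)^{1/2}\}$. They hold for any given $J_K$ if the band is flat and $D$ is large enough.
\end{corollary}

Indeed, at $T=J$ Theorem~\ref{t:phases}(b) gives $q\ge\sqrt a/\theta-\eta(J)/3J>0$, and $\eta$ is continuous. The other phases are given by Theorems~\ref{t:jump}(b) and \ref{t:phases}(a,c). The last two sentences follow from $\eta\le\min\{J_K,\beta J_K^2\}$ and Eq.~(\ref{flat}).

For $J_K=0$ and $J=1$, Ali et al.\ \cite{Ali} prove that the limiting pressure of the spins is
\begin{equation}\label{ali}
\max_{0\le b\le\beta}\Big\{P_G(\beta,b)-\frac{b^2}{2\beta}\Big\},
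\end{equation}
where $P_G(\beta,b)$ is the limiting pressure for Gaussian patterns with the term $b\sum_i\sigma_i$ added in the exponent.

\begin{corollary}\label{c:hop}
No $b\in(0,b_*)$ is ever a maximizer in Eq.~(\ref{ali}). For each $a\in(0,a_0)$ there is a temperature $T_c\in[\Delta/\ln2,\,T_1]$ at which both $b=0$ and some $b\ge b_*$ are maximizers.
\end{corollary}

This is the coexistence expected in Ref.~\cite{Ali}. That work also predicts $1-T_c\simeq2.6\sqrt a$ and the replica structure of the two maximizers, which we do not prove.

\medskip
We now give the derivations. We use freely the Gibbs variational principle and its consequences: $F$ is monotone and concave, and $F[X+Y]\le F[X]+\av Y_X$. We also use standard facts on random matrices \cite{BaiS,Ver}. For a $p\times N$ matrix with independent entries, each a sign or a standard Gaussian, $\|\cdot\|^2/N$ has bounded moments. For the matrices $\xi$ and $G$ it tends to $\theta^2$. With $\Lambda=\theta^2+1$, the event $\Omega=\{\|\xi\|^2\le\Lambda N\}$ has probability $1-O(e^{-cN})$. On $\Omega$, every configuration has $\sum_\mu m_\mu^2\le\Lambda$. Constants $C$ do not depend on $N$ or on the parameters $\delta$ and $k$ below.

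The first step is the bound on the response to a Gaussian field.

\begin{lemma}\label{l:spike}
Let $g'$ be a standard Gaussian vector and $X$ a Hermitian operator, with $g'$, $G$ and $X$ independent. Uniformly in $X$ and $h'$,
\[
f[X-V_G-h'g'\cdot\sigma]\ge f[X-V_G]-\frac{h'^2}{2J\theta}-o(1).
\]
\end{lemma}

\begin{proof}
Let $W_y=(G^TG+y\,g'g'^T)/N$ and $\hat f(y)=f[X-\frac J2\sigma\cdot W_y\sigma]$. Since
\[
h'g'\cdot\sigma\le\frac{J\theta}{2N}(g'\cdot\sigma)^2+\frac{Nh'^2}{2J\theta},
\]
it suffices to show that $\hat f(\theta)=\hat f(0)+o(1)$. At $y=1$ the $p+1$ patterns are exchangeable, so
\[
0\le\hat f(0)-\hat f(1)\le\frac J2\,\E\av{(g'\cdot\sigma/N)^2}_{y=1}\le\frac{J\,\E\|W_1\|}{2(p+1)}.
\]

Each $W_y$ has the law of $O\operatorname{diag}(\lambda_j(W_y))O^T$, where the eigenvalues are in decreasing order and $O$ is an independent Haar orthogonal matrix. Using the same $O$ for $y=1$ and $y=\theta$ gives
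\begin{equation}\label{eig}
|\hat f(\theta)-\hat f(1)|\le\frac J2\,\E\max_j|\lambda_j(W_\theta)-\lambda_j(W_1)|.
\end{equation}
Both matrices have rank $r=\min(p+1,N)$, and $W_\theta-W_1$ is positive of rank one. Hence $\lambda_j(W_1)\le\lambda_j(W_\theta)\le\lambda_{j-1}(W_1)$ for $2\le j\le r$. The extreme nonzero eigenvalues of $W_1$ tend to $(1\pm\sqrt a)^2$, and the Marchenko--Pastur density is positive between these points \cite{BaiS}. So the largest gap between consecutive nonzero eigenvalues tends to zero.

It remains to treat $j=1$. The nonzero spectrum of $W_\theta$ is that of a sample covariance matrix of $N$ Gaussian vectors with covariance $\operatorname{diag}(\theta,1,\dots,1)$ in dimension $p+1$. Baik and Silverstein \cite{BS} proved that its largest eigenvalue tends to $(1+\sqrt a)^2$ whenever the exceptional variance is at most $1+\sqrt a$, as it is here. The maximum in Eq.~(\ref{eig}) therefore tends to zero in probability, and also in mean by the moment bounds.
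\end{proof}

The field created by a Mattis state is binary. The next lemma compares it with a Gaussian one. Put
\[
v(b)=\min\{\pi b^2/2,\ -\ln\cos(\sqrt2\,b)\},
\]
where the second entry is omitted for $b\ge b_\infty$.

\begin{lemma}\label{l:site}
Let $X,B$ be Hermitian with $\|B\|\le1$, and let $L(x)=\ln\Tr e^{X+xB}$. Let $\zeta$ be a fair sign, $g$ a standard Gaussian and $b>0$. Then

(a) $|L'''|\le2L''$ and $L'(b)-L'(-b)\le2\tanh b$;

(b) $\E L(b\zeta)\le\E L\big(\sqrt{v(b)}\,g\big)$.
\end{lemma}

\begin{proof}
By Stahl's theorem \cite{Stahl}, $e^{L(x)}=\int e^{xy}d\nu(y)$ for a positive measure $\nu$ supported in the convex hull of the spectrum of $B$. The derivatives of $L$ are thus cumulants of a random variable in $[-1,1]$. Consequently
\[
|L'''|\le2L'',\qquad L''\le1-L'^2,\qquad L''''\ge-2L''^2\ge-2L''.
\]
We may assume $L''>0$, since otherwise $L$ is affine. The second inequality says that $\operatorname{artanh}L'$ is 1-Lipschitz. Together with $\tanh(y+2b)-\tanh y\le2\tanh b$, this gives (a).

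For the variance $\pi b^2/2$, (b) is Jensen's inequality, because $\E[g\,|\operatorname{sgn}g]=\sqrt{2/\pi}\operatorname{sgn}g$. Now let $b<b_\infty$, $c(x)=\cos\sqrt2x$ and $s^2=-\ln c(b)$. Taylor's formula gives
\begin{equation}\label{taylor}
\E L(sg)-\E L(b\zeta)=\int_0^\infty\kappa(x)Q(x)\,dx,
\end{equation}
where $Q(x)=L''(x)+L''(-x)$ and $\kappa(x)=\E(sg-x)_+-\frac12(b-x)_+$.

We have $Q'(0)=0$ and $(Q'c-Qc')'=(Q''+2Q)c\ge0$ on $[0,b_\infty)$. So $Q/c$ is nondecreasing there. The function $\kappa$ increases on $[0,b]$, and is positive and decreasing on $[b,\infty)$. Hence there is $x_0\in[0,b)$ with $\kappa\le0$ before $x_0$ and $\kappa\ge0$ after it. With $A_0=Q(x_0)/c(x_0)>0$,
\[
\int_0^\infty\kappa Q\ \ge\ \int_0^{b_\infty}\kappa Q\ \ge\ A_0\int_0^{b_\infty}\kappa c\ \ge\ A_0\int_0^\infty\kappa c .
\]
The last step holds because the half-periods of $c$ beyond $b_\infty$ contribute an alternating series whose terms decrease in size and whose first term is negative. Applying Eq.~(\ref{taylor}) to $-c/4$ in place of $L$ gives $\int_0^\infty\kappa c=(c(b)-e^{-s^2})/4=0$.
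\end{proof}

We next replace the patterns with small overlap by Gaussian ones. The scheme of truncation, replacement and concentration is that of the classical proofs \cite{Ali,BD}. Fix $\delta\in(0,\frac12)$. Let $\psi(x)=x^2/2$ for $|x|\le2\delta$, and $\psi(x)=2\delta|x|-2\delta^2$ otherwise. For $u\in[-1,1]^p$ with support $A$, define
\begin{equation}
H_u=H_0-JN\sum_{\mu\in A}\Big(u_\mu m_\mu-\frac{u_\mu^2}2\Big)-JN\sum_{\nu\notin A}\psi(m_\nu).
\end{equation}
Then $H_u\ge H$. For such $u$, we evaluate $\varphi_N$ on the moduli of the nonzero entries.

\begin{lemma}\label{l:swap}
For fixed $k$ and $\delta$, uniformly over $u$ with $|A|\le k$,
\[
|f[H_u]-\varphi_N(u)|\le C\delta+o(1).
\]
Each of $F[H_u]/N$ and $F[H]/N$ lies within $\delta$ of its mean, except with a probability that is exponentially small in $N$, uniformly in $u$.
\end{lemma}

\begin{proof}
We replace the vector $x=(\xi_i^\nu)_{\nu\notin A}$, of length $p'=p-|A|$, by a Gaussian vector, one site $i$ at a time. Write $m_\nu=y_\nu+x_\nu\sigma_i/N$. The operators $y_\nu$ do not depend on $x$, and $\E\|\sum y_\nu^2\|\le C$. Since $0\le1-\psi''(y)\le y^2/\delta^2$ almost everywhere,
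\[
JN\sum_\nu\psi(m_\nu)=JN\sum_\nu\psi(y_\nu)+\frac{Jp'\sigma_i^2}{2N}+J\sigma_i\sum_\nu x_\nu\psi'(y_\nu)+R_i,
\]
\[
\|R_i\|\le\frac J{2N}\big||x|^2-p'\big|+\frac J{N\delta^2}\Big(\max_\nu x_\nu^2\,\Big\|\sum_\nu y_\nu^2\Big\|+\frac1{N^2}\sum_\nu x_\nu^4\Big).
\]
For both laws of $x$, $\E\|R_i\|=o(1)$ uniformly in $i$. After dropping $R_i$, we must compare the means of $\mathcal L(x)=\ln\Tr\exp(X+\sum_\nu x_\nu B_\nu)$. Here $X$ does not depend on $x$, and $B_\nu=\beta J\sigma_i\psi'(y_\nu)$ satisfies $\|B_\nu\|\le2\beta J\delta$ and $\E\|\sum B_\nu^2\|\le C$.

Let $x(\tau)=\sqrt\tau\,\zeta+\sqrt{1-\tau}\,g'$, with $\zeta$ a sign vector and $g'$ a Gaussian vector. Averaging over $\zeta_\nu$ and integrating by parts in $g'_\nu$ gives
\[
\frac d{d\tau}\E\mathcal L(x(\tau))=\frac12\sum_\nu\E\Big[\overline{\partial_\nu^2\mathcal L}-\partial_\nu^2\mathcal L(x(\tau))\Big].
\]
The bar denotes the average over the segment joining the two values of $x(\tau)$ with $\zeta_\nu=\pm1$. By Lemma~\ref{l:site}(a), $\partial_\nu^2\mathcal L$ varies along this segment by at most a factor $e^{8\beta J\delta}$. Also $0\le\partial^2_\nu\mathcal L\le\av{B_\nu^2}$, since the Duhamel function is at most the equal-time one \cite{DLS}. The derivative is therefore at most $\frac12(e^{8\beta J\delta}-1)\E\|\sum B_\nu^2\|\le C\delta$ in modulus. The $N$ replacements together change $f$ by at most $C\delta+o(1)$.

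The resulting Hamiltonian exceeds the one defining $\varphi_N(u)$, with its constant term included, by a nonnegative operator that is at most
\[
JN\sum_{\mu\in A}\hat m_\mu^2+JN\delta^{-2}\sum_\nu\hat m_\nu^4,\qquad \hat m=G\sigma/N .
\]
A rotation $G\to OG$ of pattern space preserves the law of $G$ and the operator $V_G$, while it rotates $\hat m$. So in the averaged Gibbs state of $\varphi_N(u)$, the direction of $\hat m$ is uniform. The two sums then have means $O(k/p)$ and $O(1/p)$. This proves the first claim.

Both $-F[H_u]$ and $-F[H]$ are convex in the entries of $\xi$. On the convex set $\|\xi\|^2\le\Lambda N$, their gradients have squared norm at most $J^2N(\Lambda+k)$. The supremum of the tangent planes extends each from this set to a convex function with the same Lipschitz constant. In $g$, the free energies are $h\sqrt N$-Lipschitz. Talagrand's inequality for convex Lipschitz functions and Gaussian concentration \cite{Ver} give the second claim, since the complement of $\Omega$ contributes exponentially little.
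\end{proof}

In the classical model one would now split the partition function according to the values of the large overlaps. Here these values are not conserved. We show instead that measuring them coarsely costs only $O(\ln N)$ in free energy. For a state $\rho$ with entropy $S(\rho)$, put $\mathcal F(\rho)=\Tr\rho H-TS(\rho)$.

\begin{lemma}\label{l:label}
On $\Omega$, each configuration can be given a label $u=u(\sigma)\in[-1,1]^p$ with $|u_\mu|\le|m_\mu|\le|u_\mu|+2\delta$. At most $\Lambda/\delta^2$ entries $u_\mu$ are nonzero, and these have the sign of $m_\mu$. Let $\rho_u$ be the Gibbs state projected on the configurations with label $u$ and normalized. With $\Prob$-probability tending to one,
\begin{equation}\label{typical}
\mathcal F(\rho_u)\le F[H]+\delta N,\qquad \varphi_N(u)\le f_N(h)+C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Take a shift $r\in[0,\delta^2)$. Set $u_\mu=0$ if $|m_\mu|<\delta+r$. Otherwise set $u_\mu=(\delta+n\delta^2)\operatorname{sgn}m_\mu$, where $n=\lfloor(|m_\mu|-\delta-r)/\delta^2\rfloor$. The stated properties of the label follow, and $|m_\mu-u_\mu|\le2\delta^2$ on its support. All labels belong to a deterministic set whose size is polynomial in $N$.

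Let $\Gamma_i$ project on the configurations whose label changes when spin $i$ is flipped. A flip moves each $m_\mu$ by $2/N$. For large $N$ it can affect only the indices with $|m_\mu|\ge\delta/2$, of which there are at most $4\Lambda/\delta^2$. For uniformly distributed $r$, it affects each of them with probability at most $2/(N\delta^2)$. We can therefore choose $r$, depending on the disorder, so that $\sum_i\av{\Gamma_i}\le8\Lambda/\delta^4$.

Let $\rho$ be the Gibbs state, $\Pi_u$ the projector on label $u$, and
\[
\rho'=\sum_u\Pi_u\rho\Pi_u=\sum_u\pi_u\rho_u .
\]
We have $H-\sum_u\Pi_uH\Pi_u=\sum_iK_i\Gamma_i$, and $K_i$ commutes with $\Gamma_i$. Hence $|\Tr(\rho'-\rho)H|\le8J_K\Lambda/\delta^4$. Moreover
\[
S(\rho)\le S(\rho')=\sum_u\pi_uS(\rho_u)-\sum_u\pi_u\ln\pi_u .
\]
It follows that $\sum_u\pi_u(\mathcal F(\rho_u)-F[H])=O(\ln N)$. Every term is nonnegative, so Markov's inequality gives the first bound in Eq.~(\ref{typical}).

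On configurations with label $u$, $H_u-H=\frac{JN}2\sum_{\mu\in A}(m_\mu-u_\mu)^2\le2J\Lambda\delta^2N$. Hence $F[H_u]\le\mathcal F(\rho_u)+2J\Lambda\delta^2N$. Lemma~\ref{l:swap} and a union bound over the labels give the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Since $H\le H_u$ and $\delta$ is arbitrary, Lemma~\ref{l:swap} gives
\begin{equation}\label{upper}
f_N(h)\le\varphi_N(u)+o(1)
\end{equation}
uniformly on $[0,1]^k$. For $k\ge\Lambda/\delta^2$ and large $N$, Lemma~\ref{l:label} gives $\min\varphi_N\le f_N(h)+C\delta$. This proves (a).

A Gaussian field of strength $h_1>h$ is the sum of independent fields of strengths $h$ and $(h_1^2-h^2)^{1/2}$. Applying Lemma~\ref{l:spike} to each $\varphi_N(u)$ and using (a), we get
\[
f_N(h_1)\ge f_N(h)-\frac{h_1^2-h^2}{2J\theta}-o(1).
\]
The function $f_N$ is concave, and integration by parts gives $f_N'(h)=-h\chi_N(h)$. So $f_N(h_1)\le f_N(h)-(h_1-h)h\chi_N(h)$. Thus $\limsup_N\chi_N(h)\le(h_1+h)/(2hJ\theta)$, and $h_1\downarrow h$ gives (b).
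\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jump}]
Put $b_\mu=\beta J|u_\mu|$. In $\varphi_N(u)$, replace the fields $Tb_\mu\zeta^\mu_i$ one at a time by Gaussian fields of variance $T^2v(b_\mu)$. By Lemma~\ref{l:site}(b), this cannot raise the free energy. The new fields add up to a Gaussian field of variance $T^2\sum_\mu v(b_\mu)$, which Lemma~\ref{l:spike} removes. We obtain, uniformly in $u$,
\begin{equation}\label{key}
\varphi_N(u)\ge\varphi_N(0)+\sum_\mu\gamma(b_\mu)-o(1),\qquad
\gamma(b)=\frac{T^2}{2J}\Big(b^2-\frac{v(b)}\theta\Big).
\end{equation}
The function $\gamma$ is continuous, vanishes at $0$ and is positive on $(0,b_*)$.

Suppose that $\varepsilon\le M\le M_*-\varepsilon$, and take $\delta<\varepsilon/4$. All entries of the label satisfy $b_\mu\le b_*-\beta J\varepsilon$, and the largest is at least $\beta J\varepsilon/2$. By Eqs.~(\ref{upper}) and (\ref{key}), $\varphi_N(u)\ge f_N(0)+\gamma_\varepsilon-o(1)$, where $\gamma_\varepsilon>0$ does not depend on $\delta$. For small $\delta$ this violates Eq.~(\ref{typical}), which proves (a).

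If $\theta>\pi/2$, then $\gamma$ is positive on $(0,\infty)$, and the same argument excludes $M\ge\varepsilon$. If $T>T_1$, choose $b_0\in(0,b_*)$ with $\tanh b_0/b_0<T/J$. Lemma~\ref{l:site}(a), applied at each site, gives
\[
\frac{\partial\varphi_N}{\partial|u_\mu|}\ge Tb_\mu-J\tanh b_\mu ,
\]
which is nonnegative for $b_\mu\ge b_0$. So Eq.~(\ref{key}) holds with $\gamma(\min\{b_\mu,b_0\})$ in place of $\gamma(b_\mu)$. This again excludes $M\ge\varepsilon$.
\end{proof}

These two proofs use no property of the band. They remain valid if one adds any deterministic term of norm $O(N)$ that commutes with all $\sigma_i$, such as a Hubbard repulsion or the longitudinal Kondo exchange. They also allow $\sigma_i=0$, and so cover the unconstrained $f$ level of Ref.~\cite{MZK}. For Theorem~\ref{t:phases} we need one more estimate.

\begin{lemma}\label{l:kondo}
Let $W$ be any real function of the $\sigma_i$, and put $F(y)=F[H_c+y\sum_iK_i+W]$. Uniformly in $W$, with the average taken at $y=1$,
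\[
F(0)-F(1)\le-\sum_i\av{K_i}\le N(\eta+o(1)).
\]
\end{lemma}

\begin{proof}
The first inequality is concavity. Conjugation by $\sigma_i$ reverses $K_i$ and fixes all other terms. So the partition function is even in the coefficient of $K_i$, and Lemma~\ref{l:site}(a) gives $-\av{K_i}\le J_K\tanh\beta J_K$. Since $F(y)$ is even and concave, we also have
\begin{equation}\label{F2}
-\sum_i\av{K_i}\le F(1)-F(2)\le F(0)-F(2).
\end{equation}

The operator $\frac12H_c+2\sum_iK_i$ is the average of $\frac12H_c+8J_K\sum_iS_i^xs_i^x$ and its analogue in the $y$ direction. In the first of these the $S^x_i$ are conserved. Fixing them leaves free fermions with one-particle matrices $t/2\pm2J_KX$, where $X$ is a diagonal matrix of signs. Their ground state energy is
\[
\frac12\Tr t-\frac12\sum_\pm\Tr\Big|\frac t2\pm2J_KX\Big|\ \ge\ \frac12\Tr t-\Tr\sqrt{\frac{t^2}4+4J_K^2},
\]
by concavity of $\Tr\sqrt{\,\cdot\,}$. The same bound holds in the $y$ direction. Hence $F(2)$ is at least this number plus $F[\frac12H_c+W]$. In the last term and in $F(0)$ the electrons are free and decoupled from the spins, so $W$ cancels in the difference. What remains of the upper bound on $F(0)-F(2)$ is the trace in Eq.~(\ref{eta}). Eq.~(\ref{F2}) completes the proof.
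\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phases}(b)]
We use the Falk--Bruch inequality, as was done for the transverse field glass in Ref.~\cite{LMRW}. For a Hermitian $B$ with $B^2=1$, it bounds the Duhamel function by $(B,B)\ge\Phi(\frac\beta4\av{[B,[H,B]]})$ \cite{FB,DLS}. Here $[\sigma_i,[H,\sigma_i]]=-4K_i$. Jensen's inequality and Lemma~\ref{l:kondo} give
\[
q_N(h)+T\chi_N(h)=\frac1N\sum_i\E(\sigma_i,\sigma_i)\ge\Phi(\beta\eta)-o(1).
\]
Now apply Theorem~\ref{t:free}(b). The formula for $T_2$ follows from $\Phi(\beta\eta)\ge\tanh(\beta J_K)/\beta J_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phases}(c)]
The two classical energy estimates used here are those of Ref.~\cite{Ali}; the second also appears in Ref.~\cite{Stojnic}. Let $f_c$ be the free energy per site of the band alone. The trial state with thermal electrons and $\sigma=\xi^1$ gives $f_N(0)\le f_c-J(1+a)/2+o(1)$.

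The Sudakov--Fernique inequality gives $\E\max_\sigma|G\sigma|\le N\sqrt{2/\pi}+\sqrt{Np}$, and this maximum has variance at most $N$. By Lemma~\ref{l:kondo},
\[
\varphi_N(0)\ge f_c-\eta-T\ln2-\frac J2\big(\sqrt{2/\pi}+\sqrt a\big)^2-o(1).
\]
Therefore
\begin{equation}\label{gap}
\varphi_N(0)-f_N(0)\ge J\Delta-\eta-T\ln2-o(1).
\end{equation}
If $M\le M_*$, the label satisfies $\varphi_N(u)\ge\varphi_N(0)-o(1)$ by Eq.~(\ref{key}). For small $\delta$, this and Eq.~(\ref{gap}) violate Eq.~(\ref{typical}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phases}(d)]
Let $P_i$ project on the singlet at site $i$. Then $K_i\ge-J_KP_i$ and $P_i\sigma_iP_i=0$. Writing $\sigma_i=\sigma_i(1-P_i)+(1-P_i)\sigma_iP_i$, we find for any state $\rho$
\begin{equation}\label{singlet}
(\Tr\rho\sigma_i)^2\le4\Tr\rho(1-P_i).
\end{equation}
Let $d(\rho)=N^{-1}\sum_i\Tr\rho(1-P_i)$. The product of singlets gives $F[H]\le\Tr t-NJ_K$. On the other hand $H_c\ge\Tr t-Nw$, $V_\xi\le J\|\xi\|^2/2$ and $S(\rho)\le N\ln8$. Thus
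\[
J_Kd(\rho)\le w+\frac{J\|\xi\|^2}{2N}+T\ln8+\frac hN\sum_i|g_i|+\frac{\mathcal F(\rho)-F[H]}N .
\]
For the Gibbs state, this gives the singlet fraction, and Eq.~(\ref{singlet}) gives $q\le4R$. For the states $\rho_u$, Eq.~(\ref{singlet}) gives $|u_\mu|\le|\Tr\rho_um_\mu|\le2\sqrt{d(\rho_u)}$. By Eq.~(\ref{typical}) with small $\delta$, $\Prob(M>2\sqrt R+\varepsilon)\to0$ for every $\varepsilon>0$. If $2\sqrt R<M_*$, Theorem~\ref{t:jump}(a) then forces $M\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phases}(a)]
For $C_0\ge1$, Theorem~\ref{t:jump}(b) gives $M\to0$. To show that $q=0$, we decouple $V_\xi$ by Gaussian fields and prove that their weight is log-concave. This idea is used for classical spins in Ref.~\cite{BB}. For $n$ time slices define
\[
e^{U(x)}=\Tr\prod_{l=1}^n\Big[e^{-\beta(H_c+\sum_iK_i)/n}\,e^{\sum_ix_{il}\sigma_i}\Big].
\]
We claim that there are absolute constants $c_1,C_1$ such that, for $\beta w\le c_1$ and all real $x$, $U$ is real and
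\begin{equation}\label{hess}
\operatorname{Hess}U(x)\le C_1n .
\end{equation}

Expand in $H_c$ and in the $K_i$ by the Dyson series. Each local spin follows a periodic path $\omega_i:[0,\beta]\to\{\pm1\}$ with an even number of flips. The path carries the positive weight $J_K^{\#\text{flips}}\exp\sum_lx_{il}\omega_i(l\beta/n)$. In the absence of $H_c$, the electronic trace at site $i$ is $4$ for a constant path. It is $1$ for any other path, since the site must then hold one electron with spin opposite to $\omega_i$. So the single-site partition function $Z_i(x)$ is a sum of positive terms, and it is at least the total weight of the paths.

Allow complex shifts $z$ with $\sum_l|z_{il}|<\frac12$ for every $i$. Each path weight changes by a factor of modulus at most $e^{1/2}$, and
\[
\operatorname{Re}Z_i(x+z)\ge e^{-1/2}\cos(\tfrac12)\,Z_i(x).
\]
All terms of the Hamiltonian are even in the fermions, so traces factorize over the connected components of the hopping terms that occur. Hence $e^U/\prod_iZ_i$ is the partition function of a gas of disjoint sets $Y$ of sites. An electronic trace on $Y$ has modulus at most $4^{|Y|}$, and $4e/\cos\frac12<13$. The activities therefore obey
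\[
|\mathcal A(Y)|\le13^{|Y|}\sum_{E}\prod_{\{i,j\}\in E}\big(e^{4\beta|t_{ij}|}-1\big),
\]
where $E$ runs over the nonempty connected edge sets with vertex set $Y$, loops included.

A connected set of $\ell$ edges has at most $2\ell$ vertices. It can be explored from a given vertex along one of at most $4^\ell$ rooted plane trees. Thus, for small $\beta w$,
\[
\sum_{Y\ni i}|\mathcal A(Y)|e^{|Y|}\le\sum_{\ell\ge1}\big(32(13e)^2\beta w\big)^\ell\le1 .
\]
Under this condition, the Koteck\'y--Preiss theorem \cite{KP} expresses $U-\sum_i\ln Z_i$ as an absolutely convergent sum over clusters. The clusters meeting a given site have total modulus at most $1$. The terms are analytic in $z$, and real at $z=0$ because $t$ is real. The part of $U(x+z)$ that depends on the variables at site $i$ thus differs from $\ln Z_i(x)$ by at most an absolute constant.

Take $z=z_1e_{il}+z_2\mathbf s/n$, where $e_{il}$ is a coordinate vector, $\mathbf s$ is any array of signs and $|z_1|,|z_2|<\frac14$. Cauchy's estimate for $\partial_{z_1}\partial_{z_2}U$ bounds the absolute row sums of the Hessian by $C_1n$. This proves Eq.~(\ref{hess}).

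Now work on $\Omega$, with an arbitrary field vector $\mathbf h$ in place of $hg$. Replacing $(J_{ij})$ by the positive definite matrix $\hat J=(J_{ij}+J\delta_{ij})$ shifts $H$ by a constant. By Trotter's formula the partition function $Z(\mathbf h)$ is then the limit of $Z_n=\E_xe^{U(x+y)}$. Here $y_{il}=\beta h_i/n$, and $x$ is a centred Gaussian array whose covariance $\Sigma$ consists of $n$ diagonal blocks $\beta\hat J/n$.

For large $C_0$ we have $\beta w\le c_1$ and $C_1n\|\Sigma\|\le C_1\beta J(\Lambda+1)\le\frac12$. By the Brascamp--Lieb inequality \cite{BL}, the covariance of $x$ under the tilted measure is at most $(\Sigma^{-1}-C_1n)^{-1}$. Hence
\[
\operatorname{Hess}_y\ln Z_n=\Sigma^{-1}\operatorname{Cov}(x)\Sigma^{-1}-\Sigma^{-1}\le2C_1n .
\]
So $\ln Z_n-C_1\beta^2|\mathbf h|^2$ is concave in $\mathbf h$, and the same holds for $\ln Z$. Since $\ln Z$ is also convex, its gradient $\beta\av\sigma$ is $2C_1\beta^2$-Lipschitz. The gradient vanishes at $\mathbf h=0$ by spin reversal. Therefore $q_N(h)\le(2C_1\beta h)^2+o(1)$, and $q=0$.
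\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hop}]
At $J_K=0$, the change $\sigma_i\to\zeta_i\sigma_i$ turns a binary field into a uniform one and preserves the law of $V_G$. Thus the expression in braces in Eq.~(\ref{ali}), minus its value at $b=0$, equals $-\beta\lim_N[\varphi_N(b/\beta)-\varphi_N(0)]$. By Eq.~(\ref{key}) it is negative for $0<b<b_*$. For $T>T_1$ it is negative for all $b>0$, by the proof of Theorem~\ref{t:jump}(b). For $T<\Delta/\ln2$, Eq.~(\ref{gap}) shows that $b=0$ is not a maximizer.

Let $T_c$ be the supremum of the temperatures at which $b=0$ is not a maximizer. Then $\Delta/\ln2\le T_c\le T_1$. The function $P_G$ is continuous, being a limit of uniformly Lipschitz functions. Approaching $T_c$ from above shows that $b=0$ is a maximizer at $T_c$. There is also a sequence of temperatures tending to $T_c$ with maximizers in $[b_*,\beta]$. Any limit point of these is a second maximizer at $T_c$.
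\end{proof}

\medskip
Several questions remain open. The bounds do not determine the phase boundaries. For example, the classical threshold for ferromagnetism is estimated numerically at $a\approx0.057$ \cite{AF}, whereas we confine it to $a_0\le a\le(\pi/2-1)^2$. We have not shown that the freezing transition is of second order, or that the Kondo regime is a separate phase. Our definition of the spin glass does not exclude additional order induced by the conduction electrons. All statements concern equilibrium, so they do not describe the metastable Mattis states in the coexistence region of Ref.~\cite{MZK}.

For CeNi$_{1-x}$Cu$_x$ there are two conclusions. The observed order of phases, with the ferromagnet below the spin glass, is a property of the Hamiltonian itself in the range of Corollary~\ref{c:seq}. The proved spin glass interval widens with the frustration, and strong frustration or strong screening removes the ferromagnet. On the other hand, no choice of band, $J_K$ or $a>0$ lets the equilibrium Mattis magnetization grow continuously from zero at a positive temperature. A gradual onset such as that of Ref.~\cite{Marcano} must therefore be attributed to metastability, or to ingredients absent from the model, such as finite clusters.

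\end{document}
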